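# Rare Regions and the Polarization of Pinned Charge-Density Waves in Four and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monotonic approach to the depinning threshold $F_T$ is studied for the charge-density wave automaton in $d\ge4$ dimensions, with bounded pinning. The threshold is expressed exactly through the mean height of the stationary sandpile. The polarization is proved to diverge in all these dimensions, although it stays finite in the infinite-range model. For $d\ge5$ it is of order $|\log(F_T-F)|^{2/d}$. For $d=4$ it lies between the first and the $3/2$ power of the logarithm. The main tool is a Gaussian bound on the upper tail of sandpile heights, obtained from a negative correlation between the trees of a rooted spanning forest.

## I. Introduction

A charge-density wave (CDW) in a disordered crystal stays pinned until the driving force $F$ reaches a threshold $F_T$. As $F$ is raised the wave advances by avalanches, and its mean displacement is the polarization $P$. Put $f=F_T-F$. Narayan and Middleton [1] expanded about mean field theory along this monotonic path and argued that the upper critical dimension is four. For $d<4$ they obtained $P\sim f^{1-\gamma}$ and a correlation length $\xi\sim f^{-\nu}$, with $\gamma=4/d$ and $\nu=2/d$. They tested these values on an automaton closely related to the sandpile.

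That expansion does not determine the polarization for $d\ge4$. In the infinite-range model with bounded pinning, $P$ is finite at threshold [2]. Middleton and Fisher [3] pointed out that nothing enforces this in finite dimensions. Later renormalization group work has refined the dynamic exponent [4]. The rigorous laws for the polarization known to us concern a chain [5], or linear models with no periodic potential [6–8].

In this paper we treat the automaton of Ref. [1] itself for $d\ge4$, without approximation. With the period as the unit of phase, the threshold is

$$F_T=\rho+\tfrac12-2d-\bar h. \tag{1}$$

Here $\bar h$ is the mean local force, and $\rho$ is the bulk mean height of the stationary sandpile with heights $0,\dots,2d-1$. We prove that, as $f\to0$,

$$c\,(\log 1/f)^{2/d}\le P\le C\,(\log 1/f)^{2/d}\qquad(d\ge5), \tag{2}$$

$$c\,\log (1/f)\le P\le C\,(\log 1/f)^{3/2}\qquad(d=4). \tag{3}$$

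Thus $\gamma=4/d$ gives way to $\gamma=1$ for all $d\ge4$, and the finite polarization of mean field theory is not recovered in any of these dimensions. We also show that a phase advance imposed at the boundary is screened over a length $f^{-1/2}$, up to logarithms. Equation (2) is sharp up to constants. Equation (3) leaves a gap of $(\log1/f)^{1/2}$, which we have not closed.

Section II defines the model and reduces it to recurrent sandpiles. Section III proves the inequality for the heights. Sections IV and V prove the upper and lower bounds, and Section VI compares the results with earlier work.

## II. The Automaton and Its Recurrent States

The phase at $x\in\mathbb Z^d$ is $m(x)+\beta(x)$, with $m(x)$ an integer. The $\beta(x)$ are independent and uniform on $[0,1)$. The local forces $h(x)$ are i.i.d., bounded and independent of $\beta$, and may be constant. With $\Delta$ the lattice Laplacian, define

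$$H=\Delta(m+\beta)+F+h+2d .$$

A site is *stable* if $H(x)\le2d$. At each step $m$ increases by one at every unstable site. Almost surely no $H(x)$ is an integer, and the fractional part $U(x)$ of $H(x)$ does not depend on $m$.

Start from $m=0$ and hold the sites outside a finite set $D$ fixed. By the no-passing, or least action, principle [9], the final state $m_D$ is the least nonnegative integer field that vanishes off $D$ and is stable on $D$. On the whole lattice the final state is $m_F=\sup_Dm_D$, whether the force is raised gradually or at once. The polarization is $P(F)=\mathbb E\,m_F(0)$.

Constants $c,C>0$ depend only on $d$ and the law of $h$. Let $B_L=[-L,L]^d\cap\mathbb Z^d$ with $L\ge3$, and put

$$\Lambda=\log L,\quad b(L)=(\log L)^{3/2}\quad(d=4);\qquad \Lambda=1,\quad b(L)=(\log L)^{2/d}\quad(d\ge5).$$

Let $G_D=(-\Delta_D)^{-1}$ be the Dirichlet Green function, and let $T_D=G_D1$.

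**Theorem.** *Let $d\ge4$ and define $F_T$ by Eq. (1).*

*(a) Almost surely $m_F$ is finite if $F<F_T$ and infinite if $F>F_T$.*

*(b) Equations (2) and (3) hold for small $f>0$. At $F=F_T$ they hold for $\mathbb E\,m_{B_L}(0)$, with large $L$ in place of $1/f$.*

*(c) Let $m^{L,n}$ be the least nonnegative integer field that is stable on $B_L$ and equals $n\ge0$ outside it. For all $f\ge0$,*

$$\big|\,\mathbb E\,m^{L,n}(0)-(n-fT_{B_L}(0))_+\big|\le C\,b(L).$$

Since $T_{B_L}(0)\asymp L^2$, part (c) says that an advance $n\gg b(1/f)$ penetrates to a depth of order $(n/f)^{1/2}$.

We use standard random walk estimates [10]. Let $X$ be simple random walk, $\tau_D$ its exit time from $D$, and $G(x,y)\asymp(1+|x-y|)^{2-d}$ the Green function of $\mathbb Z^d$. The function

$$R_D(x,y)=G(x,y)-G_D(x,y)=\mathbb E_xG(X_{\tau_D},y)$$

is nonnegative, symmetric, and harmonic in each variable on $D$. For $B=B_L$ and $x\in B$,

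$$\sum_{w\in B}G(x,w)G(w,y)\le C\Lambda,\qquad R_B(x,y)\le C\,\mathrm{dist}(x,B^c)^{2-d},\qquad \sum_xG_B(z,x)\,\mathrm{dist}(x,B^c)^{2-d}\le C\Lambda. \tag{4}$$

The last bound holds because the walk spends mean time at most $Ck$ at distance $k$ from a given face. Also, $G_Bg$ is Lipschitz with constant $CL\max|g|$. Finally, $T_B$ is largest at the centre: in continuous time the coordinates are independent, and each is most likely to survive when started from the midpoint.

**Lemma 1.** *Let an integer field $w$ be stable and nonnegative on a finite set $Q$, with $w\ge m_D$ on the outer boundary of $Q$. Then $m_D\le w$ on $Q$.*

*Proof.* Replace $m_D$ by $\min(m_D,w)$ on $Q$. At each site of $D$, the new field agrees with a field that is stable there, and lies below that field at the neighbours. It is therefore stable on $D$, and minimality applies. ∎

A configuration $\eta\in\{0,\dots,2d-1\}^D$ is *recurrent* if there is no nonempty $E\subset D$ in which every site has more than $\eta(x)$ neighbours in $E$. Dhar [11] showed that every class of $\mathbb Z^D/\Delta_D\mathbb Z^D$ contains exactly one recurrent configuration. Their number is therefore $\det(-\Delta_D)$.

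**Lemma 2.** *Among integer fields of either sign that vanish off $D$ and are stable on $D$, there is a least one, $\psi_D$. Its heights on $D$ are $H=\eta+U$. Here $\eta$ is uniform on the recurrent configurations, the $U(x)$ are i.i.d. uniform on $[0,1)$, and $\eta$, $U|_D$ and $h$ are independent.*

*Proof.* Let $\psi_D$ be the field for which $\eta=\lfloor H\rfloor$ is recurrent. Suppose another admissible field $m$ is smaller somewhere, and let $E$ be the set where $\psi_D-m$ is maximal. At $x\in E$, the height of $m$ exceeds that of $\psi_D$ by at least $2d-\deg_E(x)$. Stability of $m$ then gives $\eta(x)<\deg_E(x)$ throughout $E$, contradicting recurrence.

Now fix $h$, and fix $\beta$ off $D$. The heights of $m=0$ are uniform on a translate of $\Delta_D[0,1)^D$, which is a fundamental domain of the lattice $\Delta_D\mathbb Z^D$. The union of the cubes $\eta+[0,1)^D$ over recurrent $\eta$ is another fundamental domain. Passing from one to the other preserves volume. ∎

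Write $\bar\eta_D=\mathbb E\eta$. Section III shows that $\bar\eta_D(x)$ has a limit $\rho$ as $D\uparrow\mathbb Z^d$. Solving for $\psi_D$, with $F_T$ given by Eq. (1), we obtain

$$\psi_D=-fT_D+Y_D,\qquad Y_D=G_D\Delta\beta-G_D(\bar\eta_D-\rho)-G_DW, \tag{5}$$

where

$$W=(\eta-\bar\eta_D)+(U-\tfrac12)-(h-\bar h).$$

The maximum principle gives $|G_D\Delta\beta|\le1$. The difficulty lies in $W$, because the heights $\eta(x)$ are dependent and are not local functions of the disorder.

## III. Joint Moments of the Heights

For $A\subset D$, let $\mathbb P_A$ be the uniform law on spanning forests rooted at $A\cup D^c$. There are $\det(-\Delta_{D\setminus A})$ such forests. By Jacobi's identity this equals $\det(-\Delta_D)\det G_D[A]$, where $G_D[A]$ is the submatrix indexed by $A$. For $x\in A$, let $j_x$ be the number of neighbours of $x$ that belong to the tree of $x$.

We need one monotonicity property:

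*(M) If roots are added, the two forests can be coupled so that the tree of every original root shrinks.*

To see this, use Wilson's cycle popping [12], whose outcome is a uniform forest and does not depend on the order of popping. First pop the cycles that avoid all the roots, and then those through the added roots. A site whose arrows lead to an original root after the first stage is never popped in the second.

**Lemma 3.** *For any values $k_x\in\{0,\dots,2d-1\}$,*

$$\mathbb P(\eta(x)=k_x\ \text{for all }x\in A)\le\det G_D[A]\;\mathbb P_A(j_x\le k_x\ \text{for all }x\in A).$$

*Equality holds if $A$ is a single site.*

*Proof.* We run the burning algorithm one edge at a time [13]. Order the directed edges, and declare $D^c$ burnt. Repeatedly take the first unused edge from a burnt site to an unburnt site $y$. Let $y$ burn once it has received $2d-\eta(y)$ edges. Recurrence ensures that every site burns.

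For $y\notin A$, record the edge that ignited $y$. The recorded edges form a forest rooted at $A\cup D^c$. Given $\eta|_A$, this forest determines the whole run, and hence $\eta$. A site $x\in A$ has at least $2d-k_x$ neighbours that burn before it, and none of these lies in its tree. So $j_x\le k_x$, which proves the inequality.

If $A=\{x\}$, the sum of the right side over $k_x$ is $G_D(x,x)\,\mathbb E_A(2d-j_x)$. There are $2d-j_x$ ways of choosing a parent for $x$ that complete the forest to a wired spanning tree, so this sum is one. Equality therefore holds term by term. ∎

Define

$$\Phi(j)=\sum_{k=j}^{2d-1}k=\binom{2d}{2}-\binom j2=\tfrac12(2d-j)(2d-1+j),$$

and put $\kappa_D(x)=\mathbb E_{\{x\}}\Phi(j_x)$. The one-site case of Lemma 3 gives

$$\mathbb E_{\{x\}}j_x=2d-\frac1{G_D(x,x)},\qquad \bar\eta_D(x)=G_D(x,x)\,\kappa_D(x)\ge\frac{2d-1}{2}. \tag{6}$$

Let $x\in D'\subset D$. The function $\Phi$ is nonincreasing and Lipschitz, and $G_{D'}(x,x)\ge1/(2d)$. Property (M) and Eq. (6) therefore give

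$$0\le\kappa_{D'}(x)-\kappa_D(x)\le C\,[G_D(x,x)-G_{D'}(x,x)]. \tag{7}$$

It follows that the limit $\rho$ exists, and that

$$|\bar\eta_D(x)-\rho|\le C\,R_D(x,x). \tag{8}$$

The next step is the one that controls many sites at once.

**Lemma 4.** $\ \mathbb E_A\prod_{x\in A}\Phi(j_x)\le\prod_{x\in A}\mathbb E_A\Phi(j_x)$.

*Proof.* Fix $x\in A$, and let $\Psi$ be a product of the factors $\Phi(j_y)$ over some subset of $A\setminus\{x\}$. The number $\binom{j_x}2$ counts the pairs of neighbours of $x$ whose paths both end at $x$. It is thus a sum of indicators of events of the form "the forest contains $\omega$", where $\omega$ is a union of two directed paths to $x$.

Given such an event, the remaining arrows form a uniform forest with the sites of $\omega$ as additional roots. By (M) the other trees are stochastically smaller, so $\mathbb E_A[\Psi\mid\omega]\ge\mathbb E_A\Psi$. Hence $\binom{j_x}2$ and $\Psi$ have nonnegative covariance, and $\Phi(j_x)$ and $\Psi$ have nonpositive covariance. Now remove the factors one at a time. ∎

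**Proposition 5.** *Let $t\ge0$ be a function on $D$. If $d=4$, assume that $t\le G(z,\cdot)$ for some $z$. Then*

$$\log\mathbb E\exp\sum_xt(x)\,[\eta(x)-\bar\eta_D(x)]\le C\sum_{x,y\in D}t(x)\,t(y)\,G(x,y)^2. \tag{9}$$

*Proof.* For $x\in A$ put $D_x=(D\setminus A)\cup\{x\}$. Lemmas 3 and 4 and Hadamard's inequality give

$$\mathbb E\prod_{x\in A}\eta(x)\le\prod_{x\in A}G_D(x,x)\,\kappa_{D_x}(x).$$

The difference $G_D(x,x)-G_{D_x}(x,x)$ counts returns to $x$ after a visit to $A\setminus\{x\}$. It is at most $C\sum_{y\in A\setminus\{x\}}G(x,y)^2$, and also at most $C$. By Eqs. (6) and (7),

$$\mathbb E\prod_{x\in A}\eta(x)\le e^{C\Sigma(A)}\prod_{x\in A}\bar\eta_D(x),\qquad \Sigma(A)=\sum_{x\in A}\min\Big(1,\sum_{y\in A\setminus\{x\}}G(x,y)^2\Big).$$

Expanding the product on the left below, we obtain

$$\mathbb E\prod_x[1+t(x)\eta(x)]\le\prod_x[1+t(x)\bar\eta_D(x)]\ \mathbb E\,e^{C\Sigma(A)}.$$

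Here $A$ is now random. It contains each $x$ independently with probability

$$\pi_x=\frac{t(x)\bar\eta_D(x)}{1+t(x)\bar\eta_D(x)}\le2d\,t(x).$$

Since $u-u^2/2\le\log(1+u)\le u$ for $u\ge0$, it remains to bound $\log\mathbb E\,e^{C\Sigma(A)}$ by the right side of Eq. (9).

Colour the sites red or blue independently and fairly. Let $\Sigma'$ be defined like $\Sigma$, with $x$ restricted to red sites and $y$ to blue ones. With probability at least $1/4$, a given $x$ is red and the blue sites carry at least half of its inner sum. So $\Sigma$ is at most eight times the average of $\Sigma'$ over colourings. By Jensen's inequality it suffices to treat a fixed colouring.

Average first over the red part of $A$. Since $e^{Cu}-1\le C'u$ on $[0,1]$, the result is at most

$$\exp\Big(C'\sum_{\text{blue }y\in A}a_y\Big),\qquad a_y=\sum_x\pi_xG(x,y)^2.$$

The $a_y$ are uniformly bounded. For $d\ge5$ this holds because $\sum_x G(0,x)^2<\infty$. For $d=4$ it follows from the assumption on $t$, Hölder's inequality, and $\sum_x G(0,x)^3<\infty$. Averaging over the blue part therefore gives at most $\exp(C\sum_y\pi_ya_y)$, as required. ∎

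For $d\ge5$ the right side of Eq. (9) is at most $C\sum_x t(x)^2$, uniformly in the domain. The upper tail thus obeys the same bound as for independent heights.

## IV. Upper Bound on the Polarization

For a cube $B$, put $Z_B=\max_B(-Y_B)_+$. This measures the deepest dip of $\psi_B$ below its mean profile.

**Lemma 6.** *For $B=B_L$, we have $\mathbb E\,Y_B(z)^2\le C\Lambda^2$ and $\mathbb EZ_B\le C\,b(L)$.*

*Proof.* By Eqs. (4), (5) and (8), $Y_B=-G_BW+O(\Lambda)$. Apply Proposition 5 to $\eta$, and Hoeffding's inequality to $U$ and $h$. For $t$ as in that proposition,

$$\log\mathbb E\exp\sum_x t(x)W(x)\le C\Lambda\sum_x t(x)^2. \tag{10}$$

Take $t=\lambda G_B(z,\cdot)$ with $0<\lambda\le1$, so that the right side is at most $C\lambda^2\Lambda^2$. Letting $\lambda\to0$ gives the second moment bound.

For $d=4$, bound the maximum of the exponentials by their sum over $z$. This gives

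$$\mathbb EZ_B\le C\Lambda+\frac{C\log L+C\lambda^2\log^2L}{\lambda},$$

and we choose $\lambda=(\log L)^{-1/2}$.

For $d\ge5$, let $r=(\log L)^{1/d}$. Since $W$ is bounded, the sites within distance $r$ of $z$ contribute at most $Cr^2$ to $G_BW(z)$. On the remaining sites take $t=r^{d-2}G_B(z,\cdot)$, for which $\sum t^2\le Cr^d$. Then

$$\mathbb EZ_B\le Cr^2+Cr^{2-d}(\log L+r^d)\le Cr^2.\qquad∎$$

Let $f\ge0$, and let $B$ be a cube with centre $z$. Since $T_B$ is largest at $z$, the field $\psi_B+n_B$ is nonnegative and stable on $B$ for

$$n_B=\lceil fT_B(z)+Z_B\rceil.$$

For $B=B_L$ this gives

$$\max(0,\psi_B+n)\le m^{L,n}\le\psi_B+\max(n,n_B)\quad\text{on }B.$$

Evaluating at the origin and using Lemma 6 proves part (c) of the theorem. The case $n=f=0$ is the finite-size upper bound in part (b).

To treat the infinite system, fix a finite $D$ and a small $f>0$. Put $\hat m(\ell)=\max_{B_\ell}m_D$. Lemma 1 shows that, for $x\in B$,

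$$m_D(x)\le f[T_B(z)-T_B(x)]+Y_B(x)+Z_B+1, \tag{11}$$

provided $m_D\le fT_B(z)$ on the outer boundary of $B$. We verify this proviso by descending from large scales.

Let $L=\lceil f^{-d}\rceil$, and consider the scales $\ell=4^kL$ for $k\ge0$. Choose $\delta>0$ so that $T_{B_\ell}(0)\ge16\delta\ell^2$ for all $\ell$. Fix a small $\epsilon>0$, and choose a bounded number of points $z\in B_\ell$ whose $\epsilon\ell$-neighbourhoods cover $B_\ell$. Call the scale $\ell$ *good* if $\max|Y_B|\le\delta f\ell^2/4$ for each of the cubes $B=z+B_\ell$.

Suppose $\ell$ is good and $\hat m(4\ell)\le\delta f(4\ell)^2$. Then Eq. (11) applies to each of these cubes. The Lipschitz bound on $T_B$ gives

$$\hat m(\ell)\le C\epsilon f\ell^2+\tfrac12\delta f\ell^2+1\le\delta f\ell^2$$

for small $\epsilon$ and $f$. The inequality $\hat m(\ell)\le\delta f\ell^2$ holds at all large scales, since $m_D$ is bounded. It therefore propagates down to the scale just above the largest bad one.

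Bad scales are rare. The function $Y_B$ is $G_B$ applied to a bounded function, so it is Lipschitz with constant $C\ell$. If $|Y_B|>\delta f\ell^2/4$ somewhere, then $|Y_B|$ exceeds half this value on a ball of radius $cf\ell$. Hence $\sum_BY_B^2\ge cf^{d+2}\ell^{d+4}$. By Lemma 6 and Markov's inequality,

$$\mathbb P(\ell\text{ is bad})\le Cf^{-d-2}\ell^{-4}\log^2\ell.$$

In particular, almost surely only finitely many scales are bad.

If $\ell$ is the largest bad scale, then $m_D(0)\le16\delta f\ell^2$. These events contribute at most

$$C\sum_\ell f^{-d-1}\ell^{-2}\log^2\ell\le C$$

to $\mathbb E\,m_D(0)$. If no scale is bad, Eq. (11) applies to $B=B_L$ and gives $m_D(0)\le|Y_B(0)|+Z_B+1$. Thus $\mathbb E\,m_D(0)\le Cb(L)\le Cb(1/f)$, uniformly in $D$. Letting $D\uparrow\mathbb Z^d$ proves the upper bounds in Eqs. (2) and (3).

By monotonicity in $F$, the field $m_F$ is finite for all $F<F_T$. For $F>F_T$,

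$$m_F(0)\ge\psi_{B_L}(0)=|f|T_{B_L}(0)+Y_{B_L}(0),$$

which tends to infinity in probability by Lemma 6. This proves part (a).

## V. Lower Bound on the Polarization

For every $D\subset B$ we have $m_B\ge\psi_D$. Indeed, setting $m_B$ to zero off $D$ leaves it stable on $D$. We shall choose $D$ by holding fixed a sparse set of sites at the bottom of deep dips.

Holding sites fixed also alters the mean heights. Equation (8) bounds this effect by $C\Lambda$, which for $d=4$ is as large as the gain we seek. We therefore begin by improving it.

**Lemma 7.** *For every $\epsilon>0$ there are $K<\infty$ and a function $\mu\ge0$ on $\mathbb Z^d$ with $\sum_v\mu(v)\le\epsilon$, such that*

$$\bar\eta_D(x)-\rho\le\sum_v\mu(v)\,R_D(x,x+v)\qquad\text{whenever }\mathrm{dist}(x,D^c)>K.$$

*Proof.* Let $\omega\subset D$ be a self-avoiding path from a neighbour of $x$ to $x$. Its equilibrium measure is $e_D^\omega=G_D[\omega]^{-1}1$. Equivalently, $e^\omega_D(u)$ is $2d$ times the probability that a walk from $u$ leaves $D$ before returning to $\omega$.

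Consider the uniform forest rooted at $\omega\cup D^c$. By Wilson's algorithm, $e^\omega_D(u)$ is the mean number of neighbours of $u$ whose root lies in $D^c$. Hence $\det G_D[\omega]\,e_D^\omega(u)$ is the probability that the wired spanning tree contains $\omega$ and joins it to the boundary through $u$.

This has two consequences. First, Eq. (6) and the product form of $\Phi$ give

$$\bar\eta_D(x)=\frac{2d-1}2+\frac12\sum_\omega w_D(\omega),\qquad w_D(\omega)=\det G_D[\omega]\,e_D^\omega(x).$$

Second, a tree contains only one path between two sites, so

$$\sum_\omega\det G_D[\omega]\sum_ue_D^\omega(u)\le2d.$$

Drop the subscript for the limits as $D\uparrow\mathbb Z^d$. By Fatou's lemma,

$$\bar\eta_D(x)-\rho\le\frac12\sum_{\omega\subset D}[w_D(\omega)-w(\omega)],\qquad\sum_\omega\det G[\omega]\sum_ue^\omega(u)\le2d. \tag{12}$$

Call a path *long* if it has more than $N$ sites. Since $\det G_D[\omega]\le\det G[\omega]$,

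$$w_D(\omega)-w(\omega)\le\det G[\omega]\,[e_D^\omega(x)-e^\omega(x)].$$

The bracket is at most $2d$ times the probability that a walk from $x$ hits $\omega$ after leaving $D$. That probability is $\sum_uR_D(x,u)e^\omega(u)$. By the convergence of the second sum in Eq. (12), the long paths give a term of the required form. Its total mass is at most $\epsilon/2$ if $N$ is large.

Finitely many paths remain. By Cramer's rule, $w_D(\omega)$ is the determinant of $G_D[\omega]=G[\omega]-R_D[\omega]$ with the column of $x$ replaced by ones. Adding the constant $R_D(x,x)$ to every entry of the other columns leaves this determinant unchanged. The difference estimate for positive harmonic functions, applied in each variable, gives

$$|R_D(u,v)-R_D(x,x)|\le C_N\,R_D(x,x)/K\qquad(u,v\in\omega).$$

These paths therefore contribute at most $C_N'R_D(x,x)/K$, which is at most $\epsilon R_D(x,x)/2$ for large $K$. ∎

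Now let $B=B_L$ with $L$ large and $0\le f\le L^{-2}$. Put $\zeta=\frac12-U$ on the odd sites of $B$ and $\zeta=0$ elsewhere, and let $V=G_B\zeta$. By Lemma 2, the values of $\zeta$ on odd sites are i.i.d. and centred.

For each even site $y\in B_{L/2}$, define

$$g_y(w)=\begin{cases}\lambda G_B(y,w),&d=4,\\ 1\{|w-y|\le(\lambda\log L)^{1/d}\},&d\ge5,\end{cases}\qquad M_y=\frac{\exp(-\sum_w g_y(w)\zeta(w))}{\mathbb E\exp(-\sum_w g_y(w)\zeta(w))}.$$

Here $\lambda>0$ is a small constant. The logarithmic moment generating function of $\zeta(w)$ has second derivative at most one, so

$$\mathbb E\,M_yM_{y'}\le\exp\sum_wg_y(w)g_{y'}(w)\le\frac{CL}{1+|y-y'|}. \tag{13}$$

For $d=4$, the second inequality holds because the exponent is at most $C\lambda^2\log[CL/(1+|y-y'|)]$. For $d\ge5$, the exponent is at most $C\lambda\log L$, and it vanishes unless the two balls meet.

Under the law with density $M_y$, the $\zeta(w)$ remain independent, with means at most $-cg_y(w)$ on odd sites. So $V(y)$ has variance at most $C\Lambda$ and mean at most $-2a$, where

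$$a=c\log L\quad(d=4),\qquad a=c(\log L)^{2/d}\quad(d\ge5).$$

Put

$$\tilde M_y=M_y\,1\{V(y)\le-a,\ M_y\le L^2\}.$$

Chebyshev's inequality and Eq. (13) show that $\frac12\le\mathbb E\tilde M_y\le1$.

Given $\zeta$, place each $y$ in a set $S$ independently with probability $\tilde M_y/L^2$, and let $D=B\setminus S$. Let $\mathcal N$ be the number of visits to $S$ made by a walk from the origin before it leaves $B$. Then

$$\mathbb E\,\mathcal N\ge cL^{-2}\sum_yG_B(0,y)\ge c,$$

where the sum is over even $y\in B_{L/2}$. By Eq. (13),

$$\mathbb E\,\mathcal N^2\le CL^{-2}\sum_{y\in B}G(0,y)+CL^{-3}\sum_{y,y'\in B}\frac{G(0,y)G(y,y')}{1+|y-y'|}\le C.$$

Hence the walk hits $S$ with probability at least $c$. Now $G_D\zeta(0)=V(0)-\mathbb E_0V(X_{\tau_D})$, where $\mathbb EV(0)=0$, $V\le-a$ on $S$, and $V=0$ off $B$. Therefore

$$\mathbb E\,G_D\zeta(0)\ge ca. \tag{14}$$

The set $S$ depends only on independent coins and on $U$ at odd sites, and those sites belong to every possible $D$. Apply Lemma 2 separately to each possible $D$. Conditionally on $\zeta$ and $S$, the variables $\eta$, $h$, and $U$ at the even sites of $D$ keep their laws. The conditional mean of $-W$ is thus $\zeta$. Equations (5) and (14) give

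$$\mathbb E\,m_B(0)\ge ca-C-\mathbb E\sum_xG_D(0,x)[\bar\eta_D(x)-\rho]. \tag{15}$$

Apply Lemma 7 to the last sum. The sites within distance $K$ of $D^c$ contribute at most a constant $C_\epsilon$, because from each of them the walk leaves $D$ in a bounded time with probability bounded below. For the other sites we use

$$R_D(x,y)\le R_B(x,y)+C\sum_{w\in S}G(x,w)G(w,y).$$

Since $\mathbb P(w\in S)\le L^{-2}$, Eq. (4) gives

$$\sum_xG_B(0,x)\,\mathbb E R_D(x,x+v)\le C\Lambda$$

uniformly in $v$. The last sum in Eq. (15) therefore has mean at most $C_\epsilon+C\epsilon\Lambda$.

Choosing $\epsilon$ small, we obtain $\mathbb E\,m_B(0)\ge ca/2$ for large $L$. With $f=0$ this is the finite-size lower bound in part (b). With $L=\lfloor f^{-1/2}\rfloor$ it gives the lower bounds in Eqs. (2) and (3). The theorem is proved.

## VI. Discussion

The divergence for $d\ge5$ is not caused by typical distortions, since Lemma 6 shows that these stay bounded at threshold. It comes from rare regions. A ball of radius $r$ in which the pinning is uniformly above average occurs with probability $e^{-O(r^d)}$, and it lags behind its surroundings by about $r^2$. A deficit $f$ in the force is balanced when the density of such balls is a power of $f$, which gives $P\sim r^2\sim(\log1/f)^{2/d}$. The infinite-range model has no spatial regions of this kind.

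The closest earlier result is that of Bou-Rabee and Panagiotis [8] for the divisible sandpile, a linear model of the type introduced by Parisi and Pietronero [6] (see also Ref. [7]). At the critical density, they show that its mean odometer at time $t$ is of order $\log t$ for $d=4$. For $d\ge5$ and light-tailed masses they find $(\log t)^{2/d}$. The rare-ball mechanism, and the idea of stopping a walk in a deep dip, appear in their work. In that model, however, the forces are prescribed independent variables. In the automaton the pinning force depends on the state reached, and it must be controlled jointly over arbitrarily many sites. To our knowledge Proposition 5, which does this, is new, as is its consequence for a CDW with hysteresis.

Several ingredients come from earlier work:

- Kaspar and Mungan [5] used the uniform distribution of fractional parts to solve the chain. Lemma 2 is a higher-dimensional counterpart, phrased through continuous sandpile heights as in Gabrielov's model [14].
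- The one-site case of Lemma 3 is Priezzhev's predecessor formula [15]. The relation of $\rho$ to loop-erased walks is described by Levine and Peres [16].
- Couplings like (M) are standard for spanning forests [17]. The conditioning in Lemma 4 resembles that in the proof of Janson's inequality [18].

Equation (1) depends on the phases being uniform. For Poisson initial heights the threshold need not equal the stationary density [19].

In $d=4$ the loss in Eq. (3) comes from the logarithmic divergence of $\sum_yG(x,y)^2$ in Eq. (9). If the factor $\Lambda$ could be removed from Eq. (10), Section IV would give $P\le C\log(1/f)$, and we expect this to be the true order. The exponents established here refer to the polarization and to the screening length of part (c). We have not obtained pointwise bounds on $dP/dF$ or on avalanche sizes. The proofs use the spanning forests of the automaton, and we make no claim for smooth pinning potentials.
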